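\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathcal{Q}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\Sym{\mathrm{Sym}}

\title{Sets without square differences modulo almost primes\\
do not reach the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
We show that for every $k$ there is $\delta>0$ with the following property.
If $m$ is a squarefree integer with at most $k$ prime factors and no two
distinct elements of $A\subseteq \Z_m$ differ by a square, then
$|A|\ll_k m^{1/2-\delta}$.
We also show that the Paley graphs of prime orders $p>q$, with $p$ large, have
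no common induced subgraph on $p^{1-\eps_0}$ vertices, where $\eps_0>0$ is an
absolute constant.
}

\section{Introduction}
\label{sec:introduction}

Let $m$ be a squarefree positive integer. We call a set
$A\subseteq \Z_m=\Z/m\Z$ {\it square--avoiding} if $a-b$ is not a square in
$\Z_m$ for any distinct $a,b\in A$, and we write $r(m)$ for the largest size of
such a set. Ruzsa \cite{Ruzsa} used square--avoiding sets in 1984 to construct
large sets of integers without square differences. He also obtained the bound
\begin{equation}\label{f:Ruzsa}
    r(m)\le \sqrt m
\end{equation}
in the case when all prime factors of $m$ are congruent to $1$ modulo $4$.
For general $m$ with $k$ odd prime factors Gabdullin \cite{Gab} proved that
$r(m)\le (10k)^{2k}\sqrt{m/q}$. Here $q$ is the least prime factor congruent to
$3$ modulo $4$ if the number of such factors is odd, and $q=1$ otherwise.
Ford and Gabdullin \cite{FG} showed that $r(m)\le m^{1/2-\eps(m)}$ for almost
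all $m$, where $\eps(m)$ is any function tending to zero.
The recent work \cite{OpenAI} on the integer problem gives $r(m)\ll m^{1-c}$
for all $m$.

The true size of $r(m)$ is expected to be far below $\sqrt m$, but
(\ref{f:Ruzsa}) has been hard to improve. For a prime $p\equiv 1 \pmod 4$ the
number $r(p)$ is the clique number of the Paley graph. In this case Hanson and
Petridis \cite{HP} gained a constant factor, and a power of $p$ was saved only
very recently, by Cochrane \cite{Cochrane}. Since $r(p)=1$ for the remaining
primes, his result can be stated as follows.

\begin{theorem}
    For every prime $p$ one has $r(p)\le 10p^{2/5}$.
\label{t:Cochrane}
\end{theorem}

For a product of two primes of about the same size, Theorem \ref{t:Cochrane}
gives only $r(m)\ll m^{7/10}$. As far as we know, the exponent $1/2$ has not
been improved even when both primes are congruent to $1$ modulo $4$.
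Our main theorem lowers the exponent for every modulus with a bounded number of
prime factors.

\begin{theorem}
    For every $k\ge 1$ there is $\delta_k>0$ such that
    $$
        r(m)\ll_k m^{1/2-\delta_k}
    $$
    for all squarefree $m$ with at most $k$ prime factors.
\label{t:main}
\end{theorem}

Nothing is assumed here about the sizes of the prime factors or about their
residues modulo $4$. The modulus does have to be squarefree, because the
multiples of $p$ form a square--avoiding subset of $\Z_{p^2}$.

\bigskip

There is a concrete obstacle between Theorem \ref{t:Cochrane} and
Theorem \ref{t:main}. If $\nu$ is a quadratic non--residue, then the set
$\{(x,\nu x) : x\in\F_p\}$ has no nonzero square differences in the ring
$\F_p\times \F_p$, and its size is exactly the square root of the size of the
ring. This is the example which shows that the Paley graph has Shannon capacity
$\sqrt p$, see \cite{Lovasz}. So a proof for $\F_p\times \F_q$ has to use that
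$p\neq q$. Our second result does this. It says that a large piece of the Paley
graph determines the prime, even when some edges are wrong. We write $\chi_d$
for the Jacobi symbol modulo $d$.

\begin{theorem}
    There are absolute constants $\eps_0>0$ and $p_0$ with the following
    property. Let $p\ge q$ be primes, $p\ge p_0$, and $\sigma\in\{-1,1\}$.
    Let $Y\subseteq \F_q$, $|Y|\ge p^{1-\eps_0}$, and let
    $\varphi : Y\to \F_p$ be injective. Suppose that for every $y\in Y$ the
    equality
    $$
        \chi_p(\varphi(y)-\varphi(y'))=\sigma\chi_q(y-y')
    $$
    fails for at most $p^{1/2+\eps_0}$ elements $y'\in Y$. Then $p=q$.
\label{t:rigid}
\end{theorem}

In particular, the Paley graphs of orders $p>q$, $p\ge p_0$, have no common
induced subgraph with at least $p^{1-\eps_0}$ vertices.

Theorem \ref{t:main} is proved by induction on $k$. In a smallest
counterexample almost all differences have Jacobi symbol $-1$. For $k\ge 3$ we
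rule this out by fixing the residue modulo one prime and applying Karatsuba's
moment argument \cite{Karatsuba} modulo the others. For $k=2$ the same reasoning
leads to the situation of Theorem \ref{t:rigid}. There we use $\varphi$ to carry
the symmetries of the Paley graph modulo $q$ over to $\F_p$. This gives many
approximate partial automorphisms of the Paley graph modulo $p$. We show that
each of them agrees with a M\"obius map on a large set, which is a sparse and
approximate form of a theorem of Carlitz \cite{Carlitz}. The
Balog--Szemer\'edi--Gowers theorem then produces a homomorphism
$\PSL_2(\F_q)\to \PGL_2(\F_p)$ with a large image, and no such homomorphism
exists for $q<p$.

The step with M\"obius maps uses the polynomial method and relies on ideas of
Cochrane \cite{Cochrane}. From his paper we take the use of products of two
shifted powers indexed by a grid, and the passage from many relations to one of
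low degree. Our Lemma \ref{l:nonvanishing} adapts his Lemma 4.1, and its proof,
to points in the plane. What we add is a comparison of two algebraic structures
on the same sign pattern, which tolerates errors. The use of sets of approximate
symmetries in the last step goes back to Elekes \cite{Elekes}, see also
\cite{Murphy}.

\section{Definitions and preliminaries}
\label{sec:preliminaries}

The letters $p$ and $q$ denote primes. We use the symbols $\ll$, $\gg$ and $O$
in the usual way. By $(z)_n=z(z-1)\dots(z-n+1)$ we denote the falling factorial,
and $(z)_0=1$. We put $\chi_1\equiv 1$.

The first lemma collects two classical estimates.

\begin{lemma}
    Let $d>1$ be an odd squarefree number with at most $k$ prime factors.
    For any probability measure $\mu$ on $\Z_d$ one has
    \begin{equation}\label{f:Vinogradov}
        \Big|\sum_{x,y}\mu(x)\mu(y)\chi_d(x-y)\Big|
        \le \sqrt d\,\|\mu\|_\infty \,.
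    \end{equation}
    If the elements of $F\subseteq \Z_d$ are pairwise incongruent modulo every
    prime factor of $d$, then for any integer $n\ge 1$
    \begin{equation}\label{f:moment}
        \sum_{x\in\Z_d}\Big|\sum_{a\in F}\chi_d(a-x)\Big|^{2n}
        \le n^{2n}|F|^n d+(2n)^k|F|^{2n}\sqrt d \,.
    \end{equation}
\label{l:classical}
\end{lemma}
\begin{proof}
The character $\chi_d$ is primitive, so its Gauss sums are at most $\sqrt d$ in
absolute value. By Parseval's identity the left--hand side of
(\ref{f:Vinogradov}) is at most
$\sqrt d\sum_x\mu(x)^2\le\sqrt d\,\|\mu\|_\infty$.

Now expand the power in (\ref{f:moment}). There are at most $n^{2n}|F|^n$ tuples
$(a_1,\dots,a_{2n})$ in which every entry occurs at least twice, and each
contributes at most $d$. For any other tuple the polynomial $\prod_i(a_i-x)$ has
a simple root modulo every prime factor of $d$. By Weil's bound
\cite[Theorem 11.23]{IK} and the Chinese remainder theorem such a tuple
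contributes at most $(2n)^k\sqrt d$.
\end{proof}

We also use Weil's theorem \cite{Weil} on a plane curve. The form below follows
by passing to the smooth projective model. Its genus is $O(D^2)$, and $O(D^2)$
of its points lie over singular points or at infinity.

\begin{theorem}
    Let $p$ be odd and let $\mathcal C$ be an absolutely irreducible affine plane
    curve of degree $D$ over $\F_p$. Suppose that $F\in\F_p[x,y]$ has degree at
    most $4$ and has a simple zero on $\mathcal C$ at some smooth point of
    $\mathcal C(\overline{\F}_p)$. Then
    $$
        \sum_{P\in\mathcal C(\F_p)}\chi_p(F(P))\ll D^2\sqrt p \,.
    $$
\label{t:Weil}
\end{theorem}

The next lemma is a special case of a bound of Guruswami and Kopparty \cite{GK}.

\begin{lemma}
    Let $\Omega\subset\F_p[T]$ be a linear space of dimension at most $d$ which
    consists of polynomials of degree at most $D<p$. Let $\kappa\ge 2d$.
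    Suppose that for each of $n$ distinct points of $\F_p$ some nonzero element
    of $\Omega$ vanishes there to order at least $\kappa$.
    Then $n\kappa\le 2dD$.
\label{l:Wronskian}
\end{lemma}
\begin{proof}
Choose a monic basis of $\Omega$ with distinct degrees. The leading coefficient
of its Wronskian is the Vandermonde determinant of these degrees, and it is
nonzero because $D<p$. The Wronskian has degree at most $dD$, and a change of
basis multiplies it by a nonzero constant. Hence it vanishes to order at least
$\kappa-d\ge\kappa/2$ at each of the $n$ points.
\end{proof}

Finally, we need two facts about product sets in groups. The first is Tao's
non--commutative Balog--Szemer\'edi--Gowers theorem
\cite[Sections 4 and 5]{Tao}.

\begin{theorem}
    Let $S$ be a finite nonempty subset of a group and $K\ge 2$. Suppose that the
    equation $s_1^{-1}s_2=s_3^{-1}s_4$ has at least $|S|^3/K$ solutions in $S$.
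    Then there are an element $\gamma$ and a set $H=H^{-1}$ containing the
    identity such that $|S\cap H\gamma|\ge K^{-O(1)}|S|$ and
    $|H^n|\le K^{O(n)}|S|$ for all $n\ge 1$.
\label{t:BSG}
\end{theorem}

The second is due to Gowers \cite{Gowers}, in the form given by Nikolov and
Pyber \cite{NP}.

\begin{theorem}
    Let $q\ge 5$ and $G=\PSL_2(\F_q)$. If $H\subseteq G$ and
    $|H|>|G|\,((q-1)/2)^{-1/3}$, then $H^3=G$.
\label{t:Gowers}
\end{theorem}

\section{The proof of Theorem \ref{t:main}}
\label{sec:proof1}

In this section we deduce Theorem \ref{t:main} from Theorem \ref{t:rigid}, which
is proved independently in Section \ref{sec:proof2}. Implied constants here may
depend on $k$.

By Theorem \ref{t:Cochrane} we can take $\delta_1=1/10$. Let $k\ge 2$, suppose
that the result is known with $\delta=\delta_{k-1}\le 1/10$, and put
$$
    \eta=\min\{\delta^2/3,\ \eps_0/9\} \,.
$$
It is enough to show that for large squarefree $m$ with exactly $k$ prime factors
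there is no square--avoiding set $A\subseteq \Z_m$ with $|A|\ge m^{1/2-\eta}$.
Then we can take $\delta_k=\eta$. Assume that such a set $A$ exists.

Let $d\mid m$, $1<d<m$. Zero is a square modulo $d$, so the elements of $A$ in
one residue class modulo $d$ reduce injectively to a square--avoiding subset of
$\Z_{m/d}$. Thus for every $x$
\begin{equation}\label{f:fibres}
    |\{a\in A ~:~ a\equiv x \!\!\pmod d\}|\ll (m/d)^{1/2-\delta} \,.
\end{equation}
If $m$ had a prime factor $p\le m^{\delta}$, this would give
$|A|\ll m^{1/2-\delta}p^{1/2+\delta}\le m^{1/2-2\delta/5}$, which is false for
large $m$. So all prime factors of $m$ exceed $m^\delta$, and $m$ is odd.
Let $\mu_d$ be the distribution modulo $d$ of a uniformly chosen element of $A$.
By (\ref{f:fibres}), for all $d\mid m$ with $1<d<m$ we have
\begin{equation}\label{f:flat}
    \sqrt d\,\|\mu_d\|_\infty\ll m^{\eta}(m/d)^{-\delta}
    \le m^{\eta-\delta^2}\le m^{-2\eta} \,.
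\end{equation}

The difference of two distinct elements of $A$ is a non--residue modulo some
prime factor of $m$. Therefore every subset $Z\subseteq A$ satisfies
\begin{equation}\label{f:identity}
    \sum_{d\mid m}\ \sum_{a,b\in Z}\chi_d(a-b)
    =\sum_{a,b\in Z}\ \prod_{p\mid m}(1+\chi_p(a-b))=|Z| \,.
\end{equation}
Take $Z=A$ and estimate the terms with $1<d<m$ by (\ref{f:Vinogradov}) and
(\ref{f:flat}). We get
$$
    \sum_{a,b\in A}(1+\chi_m(a-b))\ll m^{-2\eta}|A|^2 \,.
$$
The summands are non--negative integers. Hence there is $A'\subseteq A$ with
$|A'|\ge |A|/2$ such that for each $a\in A'$ we have $\chi_m(a-b)=-1$ for at
least $3|A|/4$ elements $b\in A$.

\begin{lemma}
    Let $p\mid m$ and $F\subseteq A'$. Suppose that the elements of $F$ are all
    congruent modulo $p$ and are pairwise incongruent modulo every other prime
    factor of $m$. Then $|F|\le m^{\eta}$, provided $m$ is large.
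\label{l:fibre}
\end{lemma}
\begin{proof}
Put $d=m/p$. For fixed $b$ the factor $\chi_p(a-b)$ does not depend on $a\in F$,
so
$$
    \frac{|F|}{2}
    \le \frac1{|A|}\sum_{b\in A}\Big|\sum_{a\in F}\chi_m(a-b)\Big|
    \le \sum_{x\in \Z_d}\mu_d(x)\Big|\sum_{a\in F}\chi_d(a-x)\Big| \,.
$$
Let $n=\lceil 2/\eta\rceil$. H\"older's inequality, (\ref{f:moment}) and
(\ref{f:flat}) give
$$
    |F|^{2n}\ll \|\mu_d\|_\infty\big(|F|^n d+|F|^{2n}\sqrt d\big)
    \ll m|F|^n+m^{-2\eta}|F|^{2n} \,.
$$
For large $m$ it follows that $|F|\ll m^{1/n}\le m^{\eta/2}$.
\end{proof}

Suppose first that $k\ge 3$, and let $p$ be the least prime factor of $m$.
Some residue class modulo $p$ contains at least $m^{1/2-\eta}/(2p)$ elements of
$A'$. If $q$ is another prime factor, then $q>p$ and $m/(pq)>m^\delta$.
By (\ref{f:fibres}) each class modulo $pq$ contains $O(m^{1/2-\delta^2}/p)$
elements of $A$. A greedy choice inside our class modulo $p$ now gives a set $F$
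as in Lemma \ref{l:fibre} with $|F|\gg m^{\delta^2-\eta}\ge m^{2\eta}$.
This contradicts the lemma.

Now let $k=2$ and $m=pq$, $p>q$. Distinct elements which are congruent modulo one
of the primes are incongruent modulo the other. By Lemma \ref{l:fibre} each class
modulo $p$ or $q$ contains at most $m^\eta$ elements of $A'$. Choosing greedily
again, we find $Z\subseteq A'$ with $|Z|\ge m^{1/2-2\eta}/4$ on which both
reductions are injective. In particular $q\ge |Z|$, so $p\le 4m^{1/2+2\eta}$ and
$|Z|\gg p^{1-8\eta}$. Applying (\ref{f:identity}) and (\ref{f:Vinogradov}) to
$Z$, we obtain
$$
    \sum_{a,b\in Z}(1+\chi_m(a-b))\le (1+\sqrt p+\sqrt q)|Z|
    \le 3\sqrt p\,|Z| \,.
$$
Thus for at least half of the elements $a\in Z$ the equality
$\chi_p(a-b)=-\chi_q(a-b)$ fails for at most $6\sqrt p$ elements $b\in Z$.
Let $Y$ be the reduction of this half modulo $q$, and put
$\varphi(a \bmod q)=a\bmod p$. Since $8\eta<\eps_0$, Theorem \ref{t:rigid} with
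$\sigma=-1$ applies for large $m$ and gives $p=q$. This contradiction finishes
the induction. \qed

\begin{remark}
    The argument gives $\delta_k\ge c^{2^k}$ with an absolute constant $c>0$.
    It does not give a saving which is uniform in $k$.
\end{remark}

\section{The proof of Theorem \ref{t:rigid}}
\label{sec:proof2}

Most of the work concerns a single prime. We write points of $\F_p^2$ as
$a=(x_a,y_a)$ and call a pair $(a,b)$ {\it defective} if
$\chi_p(x_a-x_b)\neq\chi_p(y_a-y_b)$. This relation is symmetric in $a$ and $b$.

\begin{proposition}
    Let $0<\eps\le 1/50$ and let $p$ be sufficiently large in terms of $\eps$.
    Let $X\subseteq\F_p^2$ be a set on which both coordinates are injective,
    $|X|\ge p^{1-\eps}$. Suppose that each point of $X$ forms a defective pair
    with at most $p^{1/2+\eps}$ points of $X$. Then there is $h\in\PGL_2(\F_p)$
    such that $y_a=h(x_a)$ for at least $p^{1-9\eps}$ points $a\in X$.
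\label{p:Mobius}
\end{proposition}

Until the end of the proof of the proposition we fix such $\eps$, $p$, $X$ and
put
$$
    t=\frac{p-1}{2}\,,\quad e=\lceil p^{2\eps}\rceil\,,\quad
    E=\lceil p^{7\eps}\rceil\,,\quad \ell=\lfloor p^{1/2-\eps}\rfloor\,,\quad
    J=\Big\lceil \frac{96ep}{E}\Big\rceil\,,\quad M=t+2e \,.
$$
Thus $e\le J=o(p)$ and $eE=o(\ell)$. We work with polynomials in
$x_1,y_1,x_2,y_2$ over the field $K=\F_p(T)$, and we write
$$
    U=T-x_1\,,\qquad V=T-x_2\,,\qquad \partial=\partial/\partial T \,.
$$
For $B\subseteq X$ such a polynomial defines a $K$--valued function on
$B\times B$, where $(x_1,y_1)$ and $(x_2,y_2)$ run over $B$.

The identity $uU^{u-1}V^v=\partial(U^uV^v)-vU^uV^{v-1}$ and induction on $i$ show
that
\begin{equation}\label{f:reduction}
    U^{u-i}V^v\in \mathrm{span}_{\F_p}
    \{\partial^j(U^uV^{v-i+j}) ~:~ 0\le j\le i\}
    \qquad (0\le i\le\min\{u,v\},\ u<p) \,.
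\end{equation}
Consider the polynomials
\begin{equation}\label{def:w}
    w_{i_1,i_2,n,j}=y_1^{i_1}y_2^{i_2}\,\partial^j(U^MV^{M-n})\,,\qquad
    0\le i_1,i_2<E\,,\quad 0\le n\le 2e\,,\quad 0\le j<2J \,.
\end{equation}
Call a set $B\subseteq X$ {\it free} if no nonzero polynomial $P\in\F_p[x,y]$
with $\deg_xP\le\ell$ and $\deg_yP<2E$ vanishes on $B$.

\begin{lemma}
    Let $B\subseteq X$ be free. Suppose that polynomials
    $c_{i_1,i_2,n,j}\in\F_p[T]$ of degree at most $138J$ satisfy
    \begin{equation}\label{f:relation}
        \sum c_{i_1,i_2,n,j}\,w_{i_1,i_2,n,j}=0 \quad\mbox{ on } B\times B \,.
    \end{equation}
    Then all $c_{i_1,i_2,n,j}$ are zero.
\label{l:nonvanishing}
\end{lemma}
\begin{proof}
Suppose not. Let $s$ be the largest value of $n+j$ among the nonzero
coefficients, and let it be attained for $i_2=\iota$. For $0\le i<E$ put
$$
    C^{(i)}_{n,j}(T,y_1)=\frac{1}{(M)_n}\sum_{i_1}c_{i_1,i,n,j}(T)\,y_1^{i_1}\,,
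    \qquad
    L_i\psi=\sum_{n,j}C^{(i)}_{n,j}\,\partial^j(U^M\partial^n\psi) \,,
$$
and write $C_{n,j}=C^{(\iota)}_{n,j}$. Then (\ref{f:relation}) reads
\begin{equation}\label{f:relation'}
    \sum_{i<E} y_2^i\,L_i(V^M)=0 \quad\mbox{ on } B\times B \,.
\end{equation}
For an integer $z\ge 0$ we have $L_\iota(U^z)=U^{M-s+z}\Pi(z)$, where
\begin{equation}\label{def:Pi}
    \Pi(z)=\sum_{n+j\le s}C_{n,j}\,U^{s-n-j}\,(z)_n\,(M+z-n)_j
    =\sum_{h=0}^s G_h\cdot (z)_h \,.
\end{equation}
The second equality is an identity of polynomials in $z$ which defines $G_h$.
By Vandermonde's convolution,
\begin{equation}\label{def:G}
    G_h=\sum_{h\le n+j\le s}
    \binom{j}{n+j-h}(M)_{n+j-h}\,C_{n,j}(T,y_1)\,U^{s-n-j} \,.
\end{equation}

Put $\kappa=\lfloor \ell/4\rfloor$ and fix a point $b_1=(x_1,y_1)\in B$. We claim
that every $G_h$, now a polynomial in $T$ alone, is divisible by $U^\kappa$.

The coefficient of $U^z$ in $V^M=(U+x_1-x_2)^M$ is $\binom Mz(x_1-x_2)^{M-z}$,
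and $\binom Mz\neq 0$ in $\F_p$ for $z<\ell$. It follows that the vectors
$$
    (y_2^iV^M \bmod U^\ell)_{0\le i<E}\,,\qquad (x_2,y_2)\in B\setminus\{b_1\}\,,
$$
span $(\F_p[U]/(U^\ell))^E$ over $\F_p$. Indeed, otherwise some nonzero linear
combination of the polynomials $y_2^i(x_1-x_2)^{\ell-z}$, $i<E$, $z<\ell$, would
vanish on $B\setminus\{b_1\}$. It also vanishes at $b_1$, and this is impossible
because $B$ is free.

Let $0\le z<\ell$. A suitable linear combination of the identities
(\ref{f:relation'}) gives $\sum_iL_i\psi_i=0$, where $\psi_\iota\equiv U^z$ and
$\psi_i\equiv 0$ for $i\neq\iota$ modulo $U^\ell$. Each $L_i$ maps multiples of
$U^\ell$ to multiples of $U^{M-s+\ell}$. Hence $U^{\ell-z}$ divides $\Pi(z)$, and
in particular
\begin{equation}\label{f:Pi_values}
    \Pi(z)\equiv 0 \pmod{U^\kappa}\,,\qquad z=0,1,\dots,3\kappa \,.
\end{equation}
Modulo $U^\kappa$ only the terms with $n+j>s-\kappa$ survive in (\ref{def:Pi}).
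Since $n\le 2e$, in each of them the polynomial
$(M+z-n)_j=\prod_{n\le i<n+j}(M+z-i)$ is divisible by
$$
    \Theta(z)=\prod_{2e\le i\le s-\kappa}(M+z-i) \,,
$$
where an empty product equals one. So $\Pi\equiv\Theta\,\Pi_1\pmod{U^\kappa}$
with $\deg_z\Pi_1\le s-\deg\Theta<\kappa+2e\le 3\kappa$. For $0\le z\le 3\kappa$
all factors of $\Theta(z)$ lie strictly between $0$ and $p$. By
(\ref{f:Pi_values}) the polynomial $\Pi_1$ vanishes modulo $U^\kappa$ at
$3\kappa+1$ points of $\F_p$, and hence identically. Then so does $\Pi$, which
proves the claim.

Next we find a nonzero $G_h$ of small degree in $U$. Regard $T$, $U$, $y_1$ as
independent variables and put $n_0=\min\{2e,s\}$. By (\ref{def:G}), for
$0\le d\le n_0$ we have $\deg_UG_{s-d}\le d$ and
$$
    G_{s-d}\big|_{U=0}=(M)_d\sum_{n=0}^{n_0}\binom{s-n}{d}C_{n,s-n} \,.
$$
The matrix $\big(\binom{s-n}{d}\big)_{0\le d,n\le n_0}$ is invertible over
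$\F_p$, because its rows are polynomials of degrees $0,1,\dots,n_0$ evaluated at
distinct points. Some $C_{n,s-n}$ is nonzero, so some $G_{s-d}$ is nonzero.
Substituting $U=T-x$ and $y_1=y$ in it, we get a nonzero polynomial $G(T,x,y)$
with
$$
    \deg_TG\le 140J\,,\qquad \deg_xG\le 2e\,,\qquad \deg_yG<E \,.
$$
By the claim, $(T-x_b)^\kappa$ divides $G(T,x_b,y_b)$ for every $b\in B$.

Let $P(x,y)$ be a nonzero coefficient of $G$ as a polynomial in $T$. As $B$ is
free, the functions $x^uy^vP(x,y)$ with $0\le u\le\ell-2e$, $0\le v<E$ are
linearly independent on $B$. So $P$ is nonzero at no fewer than $E\ell/2$ points
$b\in B$, and for these points $G(T,x_b,y_b)\neq 0$. All the polynomials
$G(T,x_b,y_b)$ lie in a space of dimension at most $(2e+1)E\le 3eE$.
Lemma \ref{l:Wronskian} gives
$$
    \frac{E\ell}{2}\cdot\kappa\le 2\cdot 3eE\cdot 140J \,.
$$
Hence $p^{1-2\eps}\ll\ell\kappa\ll eJ\ll p^{1-3\eps}$, which is false for large
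$p$.
\end{proof}

So far the signs have played no role. We now use them to construct a relation of
the form (\ref{f:relation}).

\begin{lemma}
    The set $X$ is not free.
\label{l:not_free}
\end{lemma}
\begin{proof}
Suppose that $X$ is free. By linear algebra it has a free subset $B$ of size
$2E(\ell+1)$. There are at most $|B|p^{1/2+\eps}\le 4Ep$ defective pairs in
$X\times B$. Hence there is $X'\subseteq X$ with $|X'|\ge|X|/2$ such that each
$a\in X'$ forms a defective pair with at most $8Ep^\eps\le eE/8$ points of $B$.

Let $\mathcal F$ be the space of $\F_p$--valued functions on $B\times B$. Let
$W\subseteq\mathcal F$ be spanned by the coefficients of all powers of $T$ in
$$
    x_1^{j_1}x_2^{j_2}(T-y_1)^{t+E}(T-y_2)^{t+l}\,,\qquad
    0\le j_1,j_2<2e\,,\quad |l|\le E \,.
$$
Then
\begin{equation}\label{f:dim_W}
    \dim W\le 4e^2(2E+1)(2t+2E+1)\le 24e^2Ep\le eE^2J/4 \,.
\end{equation}
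Let $\tau\in\F_p$, and let $R$ be a polynomial over $\F_p$ of degree less than
$2e$ in each of $x_1,x_2$ and less than $E$ in each of $y_1,y_2$. Then
\begin{equation}\label{f:in_W}
    R\cdot(\tau-y_1)^t(\tau-y_2)^t\in W \,.
\end{equation}
To see this, expand $R$ in powers of $\tau-y_1$ and $\tau-y_2$, apply
(\ref{f:reduction}) with $T-y_1$, $T-y_2$ in place of $U$, $V$ and with $u=t+E$,
and put $T=\tau$.

Let $\Q$ be the space of polynomials over $\F_p$ of degree less than $e$ in each
of $x_1,x_2$ and less than $E$ in each of $y_1,y_2$. Thus $\dim\Q=e^2E^2$.
Put $f=(UV)^{t+e}$ and consider the $K$--linear map
$$
    \Psi:\Q\otimes K\to(\mathcal F/W)\otimes K\,,\qquad Q\mapsto Qf \,.
$$
In bases defined over $\F_p$ its entries are polynomials in $T$ of degree at most
$2p$. We claim that its rank $\rho$ is less than $e^2E^2/2$.

For $a\in X'$ let $\Q_a$ consist of those $Q\in\Q$ which vanish identically when
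either $(x_1,y_1)$ or $(x_2,y_2)$ is replaced by a point $b\in B$ with $(a,b)$
defective. The codimension of $\Q_a$ is at most $2\cdot(eE/8)\cdot eE=e^2E^2/4$.
By Euler's criterion, for $Q\in\Q_a$ we have
$$
    Q\cdot(x_a-x_1)^t(x_a-x_2)^t=Q\cdot(y_a-y_1)^t(y_a-y_2)^t
    \quad\mbox{ on } B\times B \,.
$$
Each of the first $e$ Taylor coefficients of $f$ at $T=x_a$ equals
$(x_a-x_1)^t(x_a-x_2)^t$ times a polynomial of degree at most $e$ in each of
$x_1,x_2$. So (\ref{f:in_W}) with $\tau=y_a$ shows that $(T-x_a)^e$ divides
$\Psi(Q)$ for all $Q\in\Q_a$.

Suppose that $\rho\ge e^2E^2/2$. In a basis of $\Q$ which extends a basis of
$\Q_a$, every $\rho\times\rho$ minor of $\Psi$ has at least $\rho/2$ columns
divisible by $(T-x_a)^e$. By the Cauchy--Binet formula, in any basis over $\F_p$
all such minors vanish at $x_a$ to order at least $e\rho/2$. One of them is
nonzero, and its degree is at most $2p\rho$. Hence $|X'|e\le 4p$, whereas
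$|X'|e\ge p^{1+\eps}/2$. The claim follows.

Thus the kernel $\Q'$ of $\Psi$ has dimension greater than $e^2E^2/2$ over $K$.
Let $\Q'_\nu$ consist of the elements of $\Q'$ divisible by $U^\nu$ in
$K[x_1,y_1,x_2,y_2]$. Since $\Q'_e=0$, for some $\nu<e$ there are
$Q_1,\dots,Q_N\in\Q'_\nu$, $N\ge eE^2/2$, which are linearly independent modulo
$\Q'_{\nu+1}$. Consider the polynomials
\begin{equation}\label{f:derivatives}
    \partial^j(Q_if)\,,\qquad 1\le i\le N\,,\quad 0\le j<J \,.
\end{equation}
They have the following three properties.

First, they are linearly independent over $K$. Indeed, with $\lambda=t+e+\nu$ we
have
$$
    \partial^j(Q_if)\equiv(\lambda)_j\,U^{-j}Q_if \pmod{U^{\lambda-j+1}} \,,
$$
and $(\lambda)_j\neq 0$ in $\F_p$. So a nontrivial combination in which the
largest order of a derivative is $j$ is not divisible by $U^{\lambda-j+1}$.

Second, their restrictions to $B\times B$ lie in $W\otimes K$. This holds for
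$j=0$ by the definition of $\Q'$, and $W\otimes K$ is closed under $\partial$.

Third, they lie in the $K$--span of the polynomials (\ref{def:w}). Indeed, expand
$Q_i$ in powers of $U$ and $V$ and use (\ref{f:reduction}) with $u=M$. This
expresses $Q_if$ through the $w_{i_1,i_2,n,j}$ with $j\le e$, and each
differentiation raises $j$ by at most one.

Let $L=2(2e+1)E^2J\le 6eE^2J$ be the number of polynomials (\ref{def:w}). By
these three properties and (\ref{f:dim_W}), the solutions of (\ref{f:relation})
in $K^L$ form a space of dimension at least
$$
    eE^2J/2-eE^2J/4\ge L/24 \,.
$$
So the system (\ref{f:relation}), which has one equation for each point of
$B\times B$, is equivalent to at most $23L/24$ of its equations. Divide each of
them by $U^{M-2J}V^{M-2e-2J}$. Its coefficients become polynomials in $T$ of
degree at most $4J+2e\le 6J$. Now look for a solution in polynomials of degree at
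most $138J$. There are $L(138J+1)$ unknowns over $\F_p$, and the number of linear
conditions is at most
$$
    \frac{23L}{24}\,(144J+1)<L(138J+1) \,.
$$
A nonzero solution exists, contrary to Lemma \ref{l:nonvanishing}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Mobius}]
By Lemma \ref{l:not_free} some nonzero polynomial $P_1$ with
$\deg_xP_1\le\ell$, $\deg_yP_1<2E$ vanishes on $X$. The hypotheses are symmetric
in the two coordinates, so the same is true of some nonzero $P_2$ with
$\deg_xP_2<2E$, $\deg_yP_2\le\ell$. Their greatest common divisor has total degree
less than $4E$. By B\'ezout's theorem it vanishes at all but
$(\ell+2E)^2\le|X|/2$ points of $X$. Hence some absolutely irreducible curve
$\mathcal C$ of degree $D\le 4E$ contains a set $X_1\subseteq X$ of size
$$
    n\ge |X|/(8E)\ge p^{1-9\eps} \,.
$$
Since $n>D^2$, the curve coincides with its Frobenius conjugate. So it is given by
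a polynomial $P\in\F_p[x,y]$. This polynomial depends on both variables, because
both coordinates are injective on $X$. If $\deg_xP=\deg_yP=1$, then $\mathcal C$
is the graph of a M\"obius map and we are done.

Otherwise we can assume by symmetry that $\deg_yP\ge 2$. Put
$F_b=(x-x_b)(y-y_b)$. As $P$ is irreducible and $D<p$, its discriminant with
respect to $y$ is nonzero. Thus for all but $O(D^2)$ points $b\in X_1$ the
polynomial $P(x_b,y)$ has a simple root $y^*\neq y_b$ in $\overline{\F}_p$.
The point $(x_b,y^*)$ is smooth on $\mathcal C$, and $x-x_b$ is a local parameter
there. For $c\in X_1$ the product $F_bF_c$ has a simple zero at this point unless
$c=b$ or $y_c=y^*$. So Theorem \ref{t:Weil} applies to $F_bF_c$ for all but
$O(D^2n)$ pairs $(b,c)$. For the other pairs we use $|\mathcal C(\F_p)|\le Dp$.

On the other hand, for every $a\in X_1$ we have
$\sum_{b\in X_1}\chi_p(F_b(a))\ge n-1-2p^{1/2+\eps}\ge n/2$. Therefore
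$$
    \frac{n^3}{4}
    \le\sum_{a\in\mathcal C(\F_p)}\Big(\sum_{b\in X_1}\chi_p(F_b(a))\Big)^2
    \ll n^2D^2\sqrt p+nD^3p \,.
$$
This gives $n\ll D^2\sqrt p\ll p^{1/2+14\eps}$, which contradicts
$n\ge p^{1-9\eps}$ because $\eps\le 1/50$.
\end{proof}

\bigskip

We can now bring in the second prime.

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Write $\eps=\eps_0$. All constants in the symbols $O$ below are absolute. We take
$\eps$ small in terms of them and then take $p$ large. Suppose that $q<p$.
Note that $q\ge|Y|\ge p^{1-\eps}$.

The group $G=\PSL_2(\F_q)$ acts transitively on the projective line. So the sets
$Y_g=Y\cap g^{-1}Y$, $g\in G$, have average size $|Y|^2/(q+1)\ge p^{-\eps}|Y|$.
Hence $|Y_g|\ge p^{-\eps}|Y|/2$ for at least $p^{-\eps}|G|/2\ge p^{3-5\eps}$
elements $g$. Take one of them, and represent it by a matrix of determinant one
with bottom row $(c,d)$. For $y,y'\in Y_g$ we have
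$$
    gy-gy'=\frac{y-y'}{(cy+d)(cy'+d)} \,.
$$
The sign $\chi_q(cy+d)$ is constant on a set $Y'_g\subseteq Y_g$ with
$|Y'_g|\ge|Y_g|/2$, and on this set $\chi_q(gy-gy')=\chi_q(y-y')$. Therefore
$$
    X=\{(\varphi(y),\varphi(gy)) ~:~ y\in Y'_g\}\subseteq\F_p^2
$$
has at least $p^{1-3\eps}$ points, and each of them forms a defective pair with at
most $2p^{1/2+\eps}$ others. By Proposition \ref{p:Mobius}, with $3\eps$ in place
of $\eps$, there is $h_g\in\PGL_2(\F_p)$ such that $\varphi(gy)=h_g\varphi(y)$ for
at least $p^{1-27\eps}$ elements $y\in Y_g$.

The group $\Gamma=\PGL_2(\F_p)\times G$ acts on the product of the two projective
lines. Put
$$
    Z=\{(\varphi(y),y) ~:~ y\in Y\}\,,\qquad
    \Sym(\alpha)=\{\gamma\in\Gamma ~:~ |Z\cap\gamma Z|\ge\alpha|Z|\} \,.
$$
The pairs $(h_g,g)$ found above form a set $S\subseteq\Sym(\beta)$, where
$\beta=p^{-27\eps}$. They have distinct second coordinates, and
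$p^{3-5\eps}\le|S|\le p^3$.

If $\alpha|Z|\ge 6$, then each $\gamma\in\Sym(\alpha)$ maps at least
$(\alpha|Z|)^3/2$ ordered triples of distinct points of $Z$ into $Z$. Both
coordinates are injective on $Z$, so a triple and its image determine $\gamma$.
Thus
\begin{equation}\label{f:Sym}
    |\Sym(\alpha)|\le 2\alpha^{-3}|Z|^3\le 2\alpha^{-3}p^3 \,.
\end{equation}
If the first coordinate of $\gamma$ is fixed, then the triple already determines
its image. So at most $2\alpha^{-3}$ elements of $\Sym(\alpha)$ have the same
first coordinate.

By the Cauchy--Schwarz inequality,
$\sum_{\gamma,\gamma'\in S}|Z\cap\gamma Z\cap\gamma'Z|\ge\beta^2|Z||S|^2$.
Hence $\gamma^{-1}\gamma'\in\Sym(\beta^2/2)$ for at least $\beta^2|S|^2/2$ pairs
$(\gamma,\gamma')\in S^2$. By (\ref{f:Sym}) and the same inequality, the number of
solutions of $s_1^{-1}s_2=s_3^{-1}s_4$ in $S$ is at least
$$
    \frac{(\beta^2|S|^2/2)^2}{|\Sym(\beta^2/2)|}\ge p^{-O(\eps)}|S|^3 \,.
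$$
Theorem \ref{t:BSG} gives a set $H=H^{-1}\subseteq\Gamma$ which contains the
identity and a translate of a subset of $S$ of size at least $p^{3-O(\eps)}$.
Writing $\pi_1$, $\pi_2$ for the two projections of $\Gamma$, we have
\begin{equation}\label{f:H}
    |H^{12}|\le p^{3+O(\eps)}\,,\qquad
    |\pi_1(H)|,\ |\pi_2(H)|\ge p^{3-O(\eps)} \,.
\end{equation}
In particular $\pi_2(H^3)=G$ by Theorem \ref{t:Gowers}.

Suppose that $(h,1)\in H^9$ for some $h\neq 1$. The centralizer of $h$ in
$\PGL_2(\F_p)$ has at most $2(p+1)$ elements. So conjugation by the elements of
$H$ yields at least $p^{2-O(\eps)}$ elements of $H^{11}$ with trivial second
coordinate. Multiplying them by elements of $H$ with distinct second coordinates,
we get $|H^{12}|\ge p^{5-O(\eps)}$. This contradicts (\ref{f:H}).

Thus the identity is the only element of $H^9$ with trivial second coordinate.
It follows that for every $g\in G$ there is exactly one $\theta(g)$ with
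$(\theta(g),g)\in H^3$, and that $\theta:G\to\PGL_2(\F_p)$ is a homomorphism.
Its image contains $\pi_1(H)$, so the index of the image is at most
$p^{O(\eps)}<p$. But $p$ and $q$ are odd, so $p\ge q+2$ and $p$ does not divide
$|G|=q(q-1)(q+1)/2$. As $p$ divides $|\PGL_2(\F_p)|$, the index of $\theta(G)$ is
a multiple of $p$. This contradiction shows that $p=q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Carlitz}
{\sc L. Carlitz,}
{\em A theorem on permutations in a finite field,}
Proc. Amer. Math. Soc. 11 (1960), 456--459.

\bibitem{Cochrane}
{\sc A. Cochrane,}
{\em Breaking the square-root barrier for Paley cliques and bilinear character sums,}
arXiv:2612.36673.

\bibitem{Elekes}
{\sc G. Elekes,}
{\em On linear combinatorics I,}
Combinatorica 17 (1997), 447--458.

\bibitem{FG}
{\sc K. Ford, M. R. Gabdullin,}
{\em Sets whose differences avoid squares modulo $m$,}
Proc. Amer. Math. Soc. 149 (2021), 3669--3682.

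\bibitem{Gab}
{\sc M. R. Gabdullin,}
{\em Sets in $\Z_m$ whose difference sets avoid squares,}
Sb. Math. 209 (2018), 1603--1610.

\bibitem{Gowers}
{\sc W. T. Gowers,}
{\em Quasirandom groups,}
Combin. Probab. Comput. 17 (2008), 363--387.

\bibitem{GK}
{\sc V. Guruswami, S. Kopparty,}
{\em Explicit subspace designs,}
Combinatorica 36 (2016), 161--185.

\bibitem{HP}
{\sc B. Hanson, G. Petridis,}
{\em Refined estimates concerning sumsets contained in the roots of unity,}
Proc. London Math. Soc. 122 (2021), 353--358.

\bibitem{IK}
{\sc H. Iwaniec, E. Kowalski,}
{\em Analytic number theory,}
Amer. Math. Soc., Providence, 2004.

\bibitem{Karatsuba}
{\sc A. A. Karatsuba,}
{\em Arithmetic problems in the theory of Dirichlet characters,}
Russian Math. Surveys 63 (2008), 641--690.

\bibitem{Lovasz}
{\sc L. Lov\'asz,}
{\em On the Shannon capacity of a graph,}
IEEE Trans. Inform. Theory 25 (1979), 1--7.

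\bibitem{Murphy}
{\sc B. Murphy,}
{\em Group action combinatorics,}
arXiv preprint, 2019.

\bibitem{NP}
{\sc N. Nikolov, L. Pyber,}
{\em Product decompositions of quasirandom groups and a Jordan type theorem,}
J. Eur. Math. Soc. 13 (2011), 1063--1077.

\bibitem{OpenAI}
{\sc OpenAI,}
{\em A power saving for square-difference-free sets,}
preprint, 2026, github.com/openai/math.

\bibitem{Ruzsa}
{\sc I. Z. Ruzsa,}
{\em Difference sets without squares,}
Period. Math. Hungar. 15 (1984), 205--209.

\bibitem{Tao}
{\sc T. Tao,}
{\em Product set estimates for non-commutative groups,}
Combinatorica 28 (2008), 547--594.

\bibitem{Weil}
{\sc A. Weil,}
{\em Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en d\'eduisent,}
Hermann, Paris, 1948.

\end{thebibliography}

\end{document}
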